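\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HS}{\mathcal{H}}
\newcommand{\Lie}[1]{\mathfrak{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\begin{abstract}
Let $G$ be a connected locally compact group and let $\pi$ be an infinite-dimensional irreducible unitary representation of $G$ on $\HS$. We prove that there are a discrete set $\Gamma\subseteq G$ and a vector $f\in\HS$ such that
\[
\{\pi(\gamma)f \mid \gamma\in\Gamma\}
\]
is an orthonormal basis of $\HS$. Neither square-integrability nor the type~I property is assumed. The theorem extends to almost connected groups and fails for discrete groups. The same construction yields an orthonormal basis of left translates in $L^2(G)$ for every non-Abelian simply connected solvable Lie group.
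\end{abstract}

\title[Orthonormal Bases and Connected Groups]{Orthonormal Bases in the Orbit of Irreducible Representations of Connected Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Gabor bases and wavelet bases are obtained by moving a single function with countably many elements of a Lie group, namely the Heisenberg group in the first case and the affine group in the second. Gr\"ochenig and Rottensteiner \cite{GR} asked which other unitary representations contain an orthonormal basis in one of their orbits. We study this problem for irreducible representations.

\emph{Let $(\pi,\HS)$ be an irreducible unitary representation of a connected group $G$. Can one find $f\in\HS$ and $\Gamma\subseteq G$ for which $\{\pi(\gamma)f\mid\gamma\in\Gamma\}$ is an orthonormal basis of $\HS$?}

The main theorem of \cite{GR} gives a positive answer when $G$ is a graded nilpotent Lie group with one-dimensional center and $\pi$ is square-integrable modulo the center. Oussa \cite{Ou24} extended this to the generic irreducible representations of all simply connected nilpotent Lie groups, and thus to all their representations that are square-integrable modulo the center. Other orthonormal bases are known for square-integrable representations in the presence of a suitable lattice \cite{Bekka,EV22}, and for certain representations induced from a normal subgroup \cite{Ou19}.

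For larger classes of groups, the strongest result we know concerns frames. Oussa \cite{Ou26} proved that every infinite-dimensional irreducible representation of an exponential solvable Lie group, or of a connected semisimple Lie group with finite center, has orbit frames with bounds arbitrarily close to $1$. He obtains an orthonormal basis when the quotient by the projective kernel is Abelian.

We settle the question for all infinite-dimensional representations. Recall that $G$ is almost connected if its quotient by the identity component is compact.

\vspace{3mm}
\noindent\textbf{Theorem $0$.}
\emph{Let $G$ be a connected, or almost connected, locally compact group, and let $(\pi,\HS)$ be an infinite-dimensional irreducible unitary representation of $G$. Then there are a discrete set $\Gamma\subseteq G$ and a vector $f\in\HS$ such that $\{\pi(\gamma)f\mid\gamma\in\Gamma\}$ is an orthonormal basis of $\HS$.}
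\vspace{3mm}

More precise versions are Theorems~\ref{MainLie} and~\ref{Technical}. We add some comments.

(i) A finite-dimensional irreducible representation of a connected solvable Lie group is a character. For these groups the answer is therefore positive for \emph{every} irreducible unitary representation. This includes the non-generic representations of nilpotent groups, all exponential groups, and groups that are not of type~I.

(ii) Our starting point is the storage and retrieval idea of \cite{Ou26}: a small multiple of a target vector is hidden in $f$ and is then recovered by many nearby group elements, which are separated by a conjugation. In \cite{Ou26} the resulting frame is a perturbation of a highly redundant Parseval frame. Two new devices lead to a basis. First, we place the retrieving elements in an arithmetic progression, so that a spectral filter of small norm cancels their correlations. Second, we make the orthogonality exact by weakly null perturbations, which preserve what has been retrieved. We also need decay of matrix coefficients only along certain one-parameter subgroups, and this is available without the type~I property.

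(iii) The construction does not use irreducibility. Except for finite multiples of the Schr\"odinger representation, which are treated by hand, it applies to all multiples of $\pi$ and produces a dense set of generators $f$. It also gives orthonormal bases of translates, for instance in $L^2$ of the Heisenberg group (Example~\ref{Regular}).

(iv) The generality has a price. We do not obtain a lattice $\Gamma$ or an explicit generator, so the results of \cite{GR,Ou24} give more information where they apply. Some irregularity of $f$ is unavoidable: for a square-integrable representation of a non-Abelian nilpotent Lie group, $f$ cannot be a smooth vector \cite{EV26}.

(v) Theorem~$0$ is false for general locally compact groups. Example~\ref{Pauli} exhibits a countable two-step nilpotent group for which it fails.

Outlook: What remains of the question above is the case of finite-dimensional representations, that is, essentially the case of compact connected groups. Our method needs weakly null sequences of unit vectors and does not decide this case.

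Section~2 discusses two examples that model the two parts of the proof. Section~3 collects the facts on Lie groups that we need. Section~4 contains the construction and the proof of Theorem~$0$, and Section~5 gives applications and the counterexample.

\section{Warm-Up}

\subsection{Multiples of the Schr\"odinger Representation}

On $L^2(\R^d)$ let $T_xf(\zeta)=f(\zeta-x)$ and $M_\omega f(\zeta)=e^{2\pi i\omega\cdot\zeta}f(\zeta)$. Up to scalars, the products $T_xM_\omega$ are the operators of the Schr\"odinger representation. The following vector-valued Gabor basis is well known; compare \cite{HL}.

\begin{ex}\label{Gabor}
Let $m\in\mathbb N$, and put $F_j=[\frac{j-1}{m},\frac jm)\times[0,1)^{d-1}$ and $f=(1_{F_1},\dots,1_{F_m})$. Then
\[
\{T_xM_\omega f\mid x\in\tfrac1m\Z\times\Z^{d-1},\ \omega\in\Z^d\}
\]
is an orthonormal basis of $L^2(\R^d)^m$.
\end{ex}

\begin{proof}
The sets $F_j$ partition the unit cube. Hence the vectors $M_\omega f$ form an orthonormal basis of $W=\bigoplus_jL^2(F_j)\cong L^2([0,1)^d)$. Each $F_j$ tiles $\R^d$ by $\frac1m\Z\times\Z^{d-1}$, so $L^2(\R^d)^m$ is the orthogonal sum of the spaces $T_xW$.
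\end{proof}

\subsection{The Motion Group}

This subsection is motivation only. The group $\C\rtimes\R$ acts on $L^2(\R/2\pi\Z)$ by
\[
\pi(z,t)f(\theta)=e^{i\operatorname{Re}(ze^{-i\theta})}f(\theta-t).
\]
Put $u_t=(0,t)$ and $h_n=(n,0)$. Then $\pi(h_n)\to0$ weakly. For small $t\ne0$ the operators
\[
\pi(h_n^{-1}u_th_n)f(\theta)=e^{in(\cos(\theta-t)-\cos\theta)}f(\theta-t)
\]
also tend to $0$ weakly. Fix unit vectors $f_0,y$ and an integer $N$. Choose $t$ very small and then $n$ very large, and consider $N$ elements $\gamma_j=u_{jt}h_n$ with consecutive indices $j$. We observe the following.

(a) The vectors $\pi(\gamma_j)f_0$ are almost orthonormal, whereas all vectors $\pi(\gamma_j)\pi(h_n^{-1})y$ are close to $y$.

(b) Let $f=f_0+\beta\pi(h_n^{-1})y$ with $\beta^2=1/(4N)$. Then $f$ is close to $f_0$, and yet $\sum_j|\ip{y}{\pi(\gamma_j)f}|^2\approx1/4$.

(c) The added term creates inner products of size $\beta^2$ between the vectors $\pi(\gamma_j)f$. The Gram matrix is a Toeplitz matrix for the unitary operator $\pi(h_n^{-1}u_th_n)$. The error can therefore be cancelled by applying a polynomial in this operator to $f_0$, and this moves $f_0$ only by $O(\beta)$.

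A small change of the generator thus captures a fixed proportion of any missing vector. In Section~4 we iterate this step.

\section{Some Tools from the Theory of Lie Groups}

Representations are unitary and, for topological groups, strongly continuous. Inner products are linear in the first variable. We call $f$ a \emph{generator} for $\pi$ if $\{\pi(\gamma)f\mid\gamma\in\Gamma\}$ is an orthonormal basis for some set $\Gamma$. Such a set is automatically discrete, since $\ip{\pi(g)f}{f}\ne0$ for $g$ near the identity.

\subsection{Mixing Directions}

Let $\pi$ be a representation of a Lie group $G$ with Lie algebra $\Lie g$ on a separable Hilbert space.

\begin{dfn}
An element $Y\in\Lie g$ is \emph{mixing} if $\pi(\exp tY)\to0$ in the weak operator topology as $|t|\to\infty$.
\end{dfn}

The next lemma is a standard use of quasi-invariant spectral measures.

\begin{lem}\label{Mixing}
Let $\Lie a\subseteq\Lie g$ be an Abelian subalgebra normalized by a connected Lie subgroup $B$. For $Y\in\Lie a$ set
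\[
\Lie j=\operatorname{span}\{\Ad(b)Y-Y\mid b\in B\}.
\]
If no non-zero vector is fixed by $\pi(\exp\Lie j)$, then $Y$ is mixing.
\end{lem}

\begin{proof}
Write $\pi(\exp A)=\int_{\Lie a^*}e^{il(A)}\,dE(l)$ for $A\in\Lie a$, and let $\mu$ be a finite measure with the same null sets as $E$. Then $\mu$ is quasi-invariant under $B$, and $\mu(\Lie j^\perp)=0$ by hypothesis.

Let $\Omega\subseteq\R$ be a Borel set of Lebesgue measure zero. For $l\notin\Lie j^\perp$ the function $b\mapsto l(\Ad(b)Y)$ is analytic and non-constant on $B$, so the preimage of $\Omega$ has Haar measure zero. By Fubini's theorem, $\mu\{l\mid l(\Ad(b)Y)\in\Omega\}=0$ for some $b$. Quasi-invariance gives $\mu\{l\mid l(Y)\in\Omega\}=0$. Thus $t\mapsto\pi(\exp tY)$ has absolutely continuous spectrum, and the Riemann--Lebesgue lemma applies.
\end{proof}

For simple groups we use a special case of the Mautner phenomenon.

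\begin{thm}[\cite{Moore}]\label{Mautner}
Let $L$ be a connected Lie group with simple Lie algebra $\Lie l$, and let $0\ne Y\in\Lie l$ be such that $\ad Y$ is nilpotent. In every unitary representation of $L$, a vector fixed by $\exp(\R Y)$ is fixed by $L$.
\end{thm}

\subsection{Four Types of Lie Algebras}

\begin{lem}\label{Types}
A finite-dimensional real Lie algebra $\Lie q$ has at least one of the following properties.
\begin{itemize}
\item[(a)] It contains an Abelian ideal that is not central.
\item[(b)] It contains $X,Y$ such that $[X,Y]$ is non-zero and central.
\item[(c)] It is reductive and has a non-compact simple ideal.
\item[(d)] It is the direct sum of an Abelian and a compact semisimple Lie algebra (either may be zero).
\end{itemize}
\end{lem}

\begin{proof}
Assume that (a) fails. Let $\Lie n$ be the nilradical, with lower central series $\Lie n=\Lie n_1\supseteq\dots\supseteq\Lie n_c\supseteq\Lie n_{c+1}=0$ and $c\ge1$ minimal. If $c\ge3$, then $[\Lie n_{c-1},\Lie n_{c-1}]\subseteq\Lie n_{2c-2}=0$, so $\Lie n_{c-1}$ is an Abelian ideal of $\Lie q$. It is not central, a contradiction.

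If $c=2$, the non-zero Abelian ideal $[\Lie n,\Lie n]$ is central, which gives (b). If $c=1$, then $\Lie n$ is central. The radical $\Lie r$ satisfies $[\Lie r,\Lie r]\subseteq\Lie n$, so it is nilpotent and equals $\Lie n$. Thus $\Lie q$ is reductive, and (c) or (d) holds.
\end{proof}

\section{Constructing Orthonormal Bases}

For a representation $\pi$ of a Lie group $G$, the projective kernel is the closed normal subgroup of all $g$ for which $\pi(g)$ is a scalar. We write $m\pi$ for the direct sum of $m$ copies of $\pi$. Our main theorem for Lie groups reads as follows.

\begin{thm}\label{MainLie}
Let $\pi$ be an infinite-dimensional irreducible representation of a connected Lie group $G$, and let $\Lie s$ be the Lie algebra of its projective kernel.
\begin{itemize}
\item[(i)] Suppose that $\Lie g/\Lie s$ is not the direct sum of an Abelian and a compact semisimple Lie algebra. Then for $1\le m\le\aleph_0$ the generators for $m\pi$ are dense in the unit sphere.
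\item[(ii)] In the remaining case $m\pi$ has a generator for every finite $m$.
\end{itemize}
\end{thm}

We first prove an abstract statement and then verify its hypotheses with the tools of Section~3.

\subsection{A Technical Version of the Main Theorem}

\begin{thm}\label{Technical}
Let $H$ be a group, $\tau:H\to\R$ a homomorphism, and $t\mapsto u_t$ a homomorphism $\R\to H$ with $\tau(u_t)=t$. Let $\pi$ be a unitary representation of $H$ on a separable Hilbert space $\HS\ne\{0\}$ such that $t\mapsto\pi(u_t)$ is strongly continuous. Assume that there are $r>0$ and a sequence $h_n\in\ker\tau$ such that, in the weak operator topology,
\begin{itemize}
\item[(A1)] $\pi(h_n)\to0$;
\item[(A2)] $\pi(h_n^{-1}gh_n)\to0$ whenever $0<|\tau(g)|<r$;
\item[(A3)] $\pi(h_ngh_n)\to0$ and $\pi(h_n^{-1}gh_ng'h_n)\to0$ whenever $|\tau(g)|,|\tau(g')|<r$.
\end{itemize}
Then the generators for $\pi$ are dense in the unit sphere of $\HS$.
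\end{thm}

Conditions (A1) and (A2) are modeled on the hypotheses of the storage theorem in \cite{Ou26}. The proof has three steps. We show how to make a finite orbit exactly orthonormal, then how to enlarge it, and finally we pass to a complete system.

Throughout this subsection the hypotheses of Theorem~\ref{Technical} are in force. We abbreviate $\pi(g)f$ to $gf$ and set $\varphi_f(g)=\ip{gf}{f}$.

\begin{dfn}
A finite non-empty set $\Gamma\subseteq H$ is \emph{admissible} if $|\tau(\gamma)|<r/4$ for all $\gamma\in\Gamma$ and $\tau$ is injective on the set $\Gamma^{-1}\Gamma$. The \emph{defect} of a unit vector $f$ is
\[
\Delta(\Gamma,f)=\sum_{d\in\Gamma^{-1}\Gamma\setminus\{1\}}|\varphi_f(d)|.
\]
We call $(\Gamma,f)$ an \emph{orthonormal pair} if $\Gamma$ is admissible, $\|f\|=1$, and $\Delta(\Gamma,f)=0$.
\end{dfn}

The last two conditions say that $(\gamma f)_{\gamma\in\Gamma}$ is orthonormal. Note that $\tau$ is injective on every admissible set. Note also that the defect counts each group element $d$ once, regardless of its number of representations $d=\gamma^{-1}\gamma'$.

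\begin{prop}[Step 1. Orthonormality]\label{Step1}
Let $\Gamma$ be admissible, $\|f\|=1$, and $\Delta=\Delta(\Gamma,f)$. Then there are orthonormal pairs $(\Gamma,f_k)$ such that
\[
f_k\to(1+\Delta)^{-1/2}f\quad\text{weakly}.
\]
In particular, $\lim_k\|f_k-f\|^2=2-2(1+\Delta)^{-1/2}\le\Delta$.
\end{prop}

\begin{proof}
Let $D=\Gamma^{-1}\Gamma$ and $D^+=\{d\in D\mid\tau(d)>0\}$. Then $D$ is the disjoint union of $\{1\}$, $D^+$ and $(D^+)^{-1}$. Fix a unit vector $\xi$ and put $\xi_n=h_n\xi$. By (A1) and (A2), $\xi_n\to0$ weakly and
\begin{equation}\label{free}
\varphi_{\xi_n}(g)\to0\qquad\text{for }0<|\tau(g)|<r.
\end{equation}

\emph{Changing one coefficient.} Given $d\in D^+$ and $c\in\C$, write $c=|c|\overline\omega$ with $|\omega|=1$ and set $\eta_n=|c|^{1/2}(\xi_n+\omega\,d\xi_n)$. For $x\in D$ we have
\[
\varphi_{\eta_n}(x)=|c|\bigl(\varphi_{\xi_n}(x)+\overline\omega\,\varphi_{\xi_n}(d^{-1}x)+\omega\,\varphi_{\xi_n}(xd)+\varphi_{\xi_n}(d^{-1}xd)\bigr).
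\]
Each of the four arguments has $|\tau|<r$. Since $\tau$ is injective on $D$, such an argument has $\tau=0$ only if it equals $1$. Moreover $\eta_n\to0$ weakly. By \eqref{free}, for every $v\in\HS$ and $x\in D$,
\begin{equation}\label{one}
\varphi_{v+\eta_n}(x)-\varphi_v(x)\longrightarrow
\begin{cases}
2|c|,&x=1,\\
c,&x=d,\\
\overline c,&x=d^{-1},\\
0,&\text{otherwise}.
\end{cases}
\end{equation}

\emph{Approximate orthonormality.} Starting from $f$, apply \eqref{one} successively for each $d\in D^+$, with $c=-\varphi_f(d)$ and with $n$ large at each step. We have $2\sum_{d\in D^+}|\varphi_f(d)|=\Delta$, and the weak topology is metrizable on bounded sets. We therefore obtain a bounded sequence, weakly convergent to $f$, whose coefficients tend to $1+\Delta$ at $1$ and to $0$ on $D\setminus\{1\}$. After normalization we have unit vectors $v_k$ with
\begin{equation}\label{approx}
v_k\to(1+\Delta)^{-1/2}f\ \text{ weakly},\qquad\Delta(\Gamma,v_k)\to0.
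\end{equation}
It follows that $\|v_k-f\|^2\to2-2(1+\Delta)^{-1/2}\le\Delta$.

\emph{Exact orthonormality.} By what we have just proved, a unit vector of defect less than $\delta^2$ lies within $\delta$ of a unit vector of defect less than $(\delta/2)^2$. Iteration gives a Cauchy sequence. Its limit has defect zero and lies within $2\delta$ of the initial vector. We apply this to each $v_k$ and obtain orthonormal pairs $(\Gamma,f_k)$ with $\|f_k-v_k\|\to0$. The claim now follows from \eqref{approx}.
\end{proof}

For $v,f\in\HS$ and a finite set $\Gamma$ let
\[
R_v(\Gamma,f)=\|v\|^2-\sum_{\gamma\in\Gamma}|\ip{v}{\gamma f}|^2.
\]
For an orthonormal pair this is the squared distance from $v$ to the span of $\Gamma f$.

\begin{prop}[Step 2. Enlargement]\label{Step2}
Let $(\Gamma_0,f_0)$ be an orthonormal pair, $v\in\HS$, and $\varepsilon>0$. Then there is an orthonormal pair $(\Gamma,f)$ with $\Gamma\supseteq\Gamma_0$ and
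\[
\|f-f_0\|<\varepsilon,\qquad R_v(\Gamma,f)<\tfrac34R_v(\Gamma_0,f_0)+\varepsilon.
\]
\end{prop}

\begin{proof}
We may assume that $\rho=R_v(\Gamma_0,f_0)^{1/2}$ is positive. Let $y$ be the normalized component of $v$ orthogonal to $\Gamma_0f_0$. Thus
\[
\|y\|=1,\qquad\ip yv=\rho,\qquad\ip y{\gamma f_0}=0\quad(\gamma\in\Gamma_0).
\]
We choose an integer $N$, a polynomial $q$, a step size $t$, and an index $n$, in this order. All implicit constants depend only on $\Gamma_0$ and $\|v\|$.

\emph{The filter.} Let $N$ be large and $\beta=1/(2\sqrt N)$. On the unit circle $\T$, with normalized Haar measure $dz$, consider the real function
\[
p(z)=1-\beta^2\sum_{|k|<N}z^k.
\]
Then $p>1/2$ and
\[
\|\sqrt p-1\|_2\le\|p-1\|_2=\beta^2\sqrt{2N-1}<\beta.
\]
By uniform approximation of $\sqrt p$ we find a trigonometric polynomial $q(z)=\sum_{|k|\le M}q_kz^k$ with
\begin{equation}\label{filter}
\|q-1\|_2<\beta,\qquad\bigl\||q|^2-p\bigr\|_\infty<\beta/N.
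\end{equation}

\emph{The new group elements.} Choose $0<t<r/(8(M+N))$ so small that $u=u_t$ satisfies
\begin{equation}\label{still}
\|u^jy-y\|<1/N\qquad\text{for }|j|\le2N.
\end{equation}
We also require that the numbers
\begin{gather*}
\tau(d)\quad(d\in\Gamma_0^{-1}\Gamma_0),\qquad\quad mt\quad(0<|m|<N),\\
\pm(jt-\tau(\gamma))\quad(N\le j<2N,\ \gamma\in\Gamma_0)
\end{gather*}
be pairwise distinct. They are distinct as affine functions of $t$, so this excludes only finitely many values of $t$.

Write $h=h_n$ and $w=h^{-1}uh$, and define
\[
\gamma_j=u^jh\quad(N\le j<2N),\qquad\Gamma=\Gamma_0\cup\{\gamma_N,\dots,\gamma_{2N-1}\}.
\]
Since $\gamma_i^{-1}\gamma_j=w^{j-i}$, the set $\Gamma^{-1}\Gamma$ consists of $\Gamma_0^{-1}\Gamma_0$, the powers $w^m$ with $0<|m|<N$, and the elements $(\gamma^{-1}\gamma_j)^{\pm1}$ with $\gamma\in\Gamma_0$. By the choice of $t$, the set $\Gamma$ is admissible for every $n$.

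\emph{The new vector.} Put
\[
F=\sum_{|k|\le M}q_k\,w^kf_0+\beta\,h^{-1}y.
\]
For $N\le j<2N$ and $\gamma\in\Gamma_0$ we then have
\begin{align}
\gamma_jF&=\sum_kq_k\,u^{j+k}hf_0+\beta\,u^jy,\label{new}\\
\gamma F&=\sum_kq_k\,\gamma h^{-1}u^khf_0+\beta\,\gamma h^{-1}y.\label{old}
\end{align}
We now let $n\to\infty$, with $N$, $q$ and $t$ fixed. The bound on $t$ ensures that all elements to which we apply (A2) and (A3) have $|\tau|<r$.

(1) By (A2), $\ip{w^kf_0}{w^{k'}f_0}\to\delta_{k,k'}$ for $|k|,|k'|\le M+N$. Hence
\[
\limsup\|F-f_0\|\le\|q-1\|_2+\beta<2\beta.
\]

(2) Let $|m|<N$. The mixed terms in $\varphi_F(w^m)$ are multiples of expressions $\ip{w^kf_0}{h^{-1}u^{k'}y}=\ip{u^{k-k'}hf_0}{y}$ or of their conjugates. They tend to $0$ by (A1). Therefore
\[
\varphi_F(w^m)\longrightarrow\int_\T z^m|q(z)|^2\,dz+\beta^2\ip{u^my}{y}.
\]
Now $\int_\T z^mp(z)\,dz=\delta_{m,0}-\beta^2$. By \eqref{filter} and \eqref{still}, the limit is $\delta_{m,0}+O(\beta/N)$.

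(3) By \eqref{new} and \eqref{old}, $\ip{\gamma_jF}{\gamma F}$ is a fixed linear combination of terms of the four types
\begin{gather*}
\ip{h^{-1}u^{-k'}h\,\gamma^{-1}u^{j+k}hf_0}{f_0},\qquad\ip{h\,\gamma^{-1}u^{j+k}hf_0}{y},\\
\ip{u^jy}{\gamma h^{-1}y},\qquad\ip{u^jy}{\gamma h^{-1}u^{k'}hf_0}.
\end{gather*}
The first two tend to $0$ by (A3), the third by (A1), and the fourth by (A2) unless $k'=0$. Since $y\perp\gamma f_0$, \eqref{still} gives
\[
\ip{\gamma_jF}{\gamma F}\longrightarrow\beta\,\overline{q_0}\,\ip{u^jy}{\gamma f_0}=O(\beta/N).
\]

(4) By \eqref{new}, (A1) and \eqref{still}, we have $\ip{\gamma_jF}{v}\to\beta\ip{u^jy}{v}=\beta(\rho+O(1/N))$. Since $N\beta^2=1/4$,
\[
\sum_j|\ip{v}{\gamma_jF}|^2\longrightarrow\rho^2/4+O(1/N).
\]

\emph{Conclusion.} Fix $n$ so large that the estimates in (1)--(4) hold for $F$ itself, with larger constants. By (1), $\varphi_F(d)=O(\beta)$ for $d\in\Gamma_0^{-1}\Gamma_0\setminus\{1\}$. The set $\Gamma^{-1}\Gamma$ has $O(N)$ further elements, and by (2) and (3) each of them satisfies $\varphi_F(d)=O(\beta/N)$. Thus $F'=F/\|F\|$ satisfies
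\begin{gather*}
\|F'-f_0\|=O(\beta),\qquad\Delta(\Gamma,F')=O(\beta),\\
\sum_j|\ip v{\gamma_jF'}|^2=\rho^2/4+O(\beta).
\end{gather*}
Apply Proposition~\ref{Step1} to $(\Gamma,F')$. The finite sum over $j$ is weakly continuous in the vector. We therefore obtain an orthonormal pair $(\Gamma,f)$ with
\[
\|f-f_0\|=O(\beta^{1/2}),\qquad\sum_j|\ip v{\gamma_jf}|^2=\rho^2/4+O(\beta).
\]
The first estimate gives $R_v(\Gamma_0,f)=\rho^2+O(\beta^{1/2})$. Subtracting the second one, we find $R_v(\Gamma,f)=\frac34\rho^2+O(\beta^{1/2})$. It remains to take $N$ large.
\end{proof}

\begin{prop}[Step 3. Completeness]\label{Step3}
For every unit vector $f_0$ and every $\varepsilon>0$ there is a generator $f$ with $\|f-f_0\|\le\varepsilon$.
\end{prop}

\begin{proof}
Finitely many applications of Proposition~\ref{Step2} show the following. Given an orthonormal pair, a vector $v$, and $\delta>0$, we can enlarge the set and move the vector by less than $\delta$ so as to obtain an orthonormal pair with $R_v<\delta$.

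Let $(v_i)_{i\ge1}$ be dense in $\HS$. Start with the orthonormal pair $(\Gamma_0,f_0)$, where $\Gamma_0=\{1\}$, and with the closed ball $B_0$ of radius $\varepsilon$ about $f_0$. Recursively choose an orthonormal pair $(\Gamma_i,f_i)$ with $\Gamma_i\supseteq\Gamma_{i-1}$, with $f_i$ in the interior of $B_{i-1}$, and with $R_{v_i}(\Gamma_i,f_i)<2^{-i}$. Then choose a closed ball $B_i\subseteq B_{i-1}$ about $f_i$, of positive radius less than $2^{-i}$, on which $R_{v_i}(\Gamma_i,\cdot)<2^{-i}$.

The vectors $f_i$ converge to some $f\in\bigcap_iB_i$. Each family $\Gamma_if_k$ with $k\ge i$ is orthonormal, and hence so is $\Gamma f$ for $\Gamma=\bigcup_i\Gamma_i$. The squared distance from $v_i$ to the span of $\Gamma f$ is less than $2^{-i}$. Every vector in $\HS$ is the limit of a subsequence of $(v_i)$, so this span is dense.
\end{proof}

This proves Theorem~\ref{Technical}.

\subsection{Connected Lie Groups}

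We now translate (A1)--(A3) into a condition on the Lie algebra.

\begin{prop}\label{Criterion}
Let $\pi$ be a representation of a Lie group $G$ on a non-zero separable Hilbert space. Let $\Lie s$ be a central subalgebra of $\Lie g$ such that $\pi(\exp\Lie s)$ consists of scalars. Suppose that a subalgebra $\Lie v\supseteq\Lie s$ and an element $X\in\Lie g$ satisfy
\begin{equation}\label{pair}
[\Lie v,\Lie v]\subseteq\Lie s,\qquad[X,\Lie v]\subseteq\Lie v,\qquad[X,\Lie v]\not\subseteq\Lie s,
\end{equation}
and that every element of $\Lie v\setminus\Lie s$ is mixing. Then for $1\le m\le\aleph_0$ the generators for $m\pi$ are dense in the unit sphere.
\end{prop}

\begin{proof}
The hypotheses pass to multiples, so we may take $m=1$. Since $\Lie v$ is nilpotent of step at most two, $V=\exp\Lie v$ is a subgroup. It is normalized by $\exp(\R X)$. Form the abstract semidirect product $H=V\rtimes\R$ and pull $\pi$ back by the homomorphism $(a,t)\mapsto a\exp(tX)$. Set $\tau(a,t)=t$ and $u_t=(1,t)$. Choose $Y\in\Lie v$ with $[X,Y]\notin\Lie s$, and put $h_n=(\exp(nY),0)$ and $Y_t=e^{t\ad X}Y$.

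Write $\equiv$ for equality up to a scalar of modulus one. Modulo such scalars, $\pi\circ\exp$ is additive on $\Lie v$. For $\tau(g)=t$ and $\tau(g')=t'$ we thus have $\pi(gh_ng^{-1})\equiv\pi(\exp nY_t)$, and consequently
\begin{align*}
\pi(h_n^{-1}gh_n)&\equiv\pi\bigl(\exp n(Y_t-Y)\bigr)\pi(g),\\
\pi(h_ngh_n)&\equiv\pi\bigl(\exp n(Y_t+Y)\bigr)\pi(g),\\
\pi(h_n^{-1}gh_ng'h_n)&\equiv\pi\bigl(\exp n(Y_{t+t'}+Y_t-Y)\bigr)\pi(gg').
\end{align*}
Now $Y_t-Y=t[X,Y]+O(t^2)$ lies outside $\Lie s$ for small $t\ne0$. For small $t,t'$ the other two directions are close to $2Y$ and $Y$, so they also lie outside $\Lie s$. All these elements are mixing, as is $Y$. Hence (A1)--(A3) hold for some $r>0$, and Theorem~\ref{Technical} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainLie}]
The representation space is separable because $\pi$ is irreducible. Replacing $G$ by the universal cover of $G/\ker\pi$ changes neither $\pi(G)$ nor $\Lie g/\Lie s$. We may therefore assume that $G$ is simply connected and that $\ker\pi$ is discrete. Then $\dim\Lie s\le1$ and $\Lie s$ is central. By Schur's lemma $\Lie s$ is the whole center of $\Lie g$. We begin with two observations.

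\emph{Claim 1. Let $\Lie v\supseteq\Lie s$ be a subalgebra with $[\Lie v,\Lie v]\subseteq\Lie s$. Then every $Y\in\Lie v$ outside the center of $\Lie v$ is mixing.}

Choose $Y'\in\Lie v$ with $[Y',Y]\ne0$, and use Lemma~\ref{Mixing} with $\Lie a=\R Y+\Lie s$ and $B=\exp(\R Y')$. Here $\Lie j=\Lie s$, which acts by a non-trivial character.

\emph{Claim 2. If in addition $\Lie v$ is an ideal of $\Lie g$, then every $Y\in\Lie v\setminus\Lie s$ is mixing.}

By Claim~1 we may assume that $Y$ lies in the center $\Lie a$ of $\Lie v$, which is an Abelian ideal of $\Lie g$. We use Lemma~\ref{Mixing} with $B=G$. The space $\Lie j$ is $\Ad(G)$-invariant, and it is non-zero because $Y$ is not central in $\Lie g$. The vectors fixed by $\exp\Lie j$ form an invariant subspace, which is proper because $\ker\pi$ is discrete. By irreducibility this subspace is zero, and the claim follows.

We now go through the cases of Lemma~\ref{Types} for $\Lie q=\Lie g/\Lie s$. In cases (a)--(c) we verify the hypotheses of Proposition~\ref{Criterion}, which proves (i). Case (d) gives (ii).

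\emph{Case (a).} Let $\Lie v$ be the preimage in $\Lie g$ of a non-central Abelian ideal of $\Lie q$. Some $X\in\Lie g$ satisfies \eqref{pair}, and Claim~2 gives the mixing property.

\emph{Case (b).} There are $X,Y_0\in\Lie g$ such that $Z=[X,Y_0]\notin\Lie s$ and $[\Lie g,Z]\subseteq\Lie s$. Then $\Lie v=\R Y_0+\R Z+\Lie s$ satisfies \eqref{pair}. By Claim~2 for the ideal $\R Z+\Lie s$, every element of $aZ+\Lie s$ with $a\ne0$ is mixing.

It remains to consider $Y\in aY_0+\R Z+\Lie s$ with $a\ne0$. If $[Y,Z]\ne0$, Claim~1 applies. Otherwise $\Lie v$ is Abelian, and we use Lemma~\ref{Mixing} with $\Lie a=\Lie v$ and $B=\exp(\R X)$. The space $\Lie j$ contains $[X,Y]\in aZ+\Lie s$. This element is mixing, so its one-parameter group has no non-zero fixed vector. Hence $Y$ is mixing.

In the remaining cases $\Lie q$ is reductive. Let $\Lie r$ be the radical of $\Lie g$ and $\Lie l$ a Levi subalgebra. Then $[\Lie g,\Lie r]\subseteq\Lie s$, and complete reducibility gives $[\Lie l,\Lie r]=[\Lie l,[\Lie l,\Lie r]]=0$. Thus $\Lie g=\Lie l\oplus\Lie r$ is a direct sum of ideals.

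\emph{Case (c).} Let $\Lie l_1$ be a non-compact simple ideal of $\Lie l$. The restricted root decomposition provides $X,Y\in\Lie l_1$ with $[X,Y]=Y\ne0$ and $\ad Y$ nilpotent. By Theorem~\ref{Mautner}, a vector fixed by $\exp(\R Y)$ is fixed by the normal subgroup with Lie algebra $\Lie l_1$. As in Claim~2, such a vector is zero. Lemma~\ref{Mixing} with $\Lie a=\Lie j=\R Y$ and $B=\exp(\R X)$ shows that $Y$ is mixing. We take $\Lie v=\R Y+\Lie s$.

\emph{Case (d).} Here $G=K\times R$, where $K$ is compact and $R$ has Lie algebra $\Lie r$. Hence $\pi=\kappa\otimes\sigma$ with irreducible factors, where $\kappa$ is finite-dimensional and $\sigma$ is infinite-dimensional. In particular $\Lie r$ is not Abelian. Its center is $\Lie s$, and $[\Lie r,\Lie r]\subseteq\Lie s$ with $\dim\Lie s\le1$, so $\Lie r$ is a Heisenberg algebra. By the Stone--von Neumann theorem, $\sigma$ is a Schr\"odinger representation. For finite $m$ the restriction of $m\pi$ to $R$ is a finite multiple of $\sigma$, and Example~\ref{Gabor} provides a generator.
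\end{proof}

\subsection{Almost Connected Groups}

\begin{proof}[Proof of Theorem~$0$]
Fix a unit vector $v$ and a neighborhood $U$ of the identity on which $\|\pi(g)v-v\|<1/2$. By the Gleason--Yamabe theorem \cite{MZ}, $U$ contains a compact normal subgroup $C$ such that $G/C$ is a Lie group with finitely many components. The vector $\int_C\pi(c)v\,dc$ is non-zero and fixed by $C$. Since $C$ is normal and $\pi$ is irreducible, $C$ acts trivially. We may thus assume that $G$ is a Lie group whose identity component $G_0$ has finite index.

By Clifford theory, the restriction of $\pi$ to $G_0$ is a finite sum of irreducible representations, and $G$ permutes the isotypic components transitively. Let $W$ be one of these components, so that $\HS=\bigoplus_{i=1}^k\pi(g_i)W$ for suitable $g_i\in G$. On $W$ the group $G_0$ acts by a finite multiple of an infinite-dimensional irreducible representation. Theorem~\ref{MainLie} gives $f\in W$ and $\Gamma_0\subseteq G_0$ such that $\pi(\Gamma_0)f$ is an orthonormal basis of $W$. The set $\Gamma=\bigcup_ig_i\Gamma_0$ has the required property.
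\end{proof}

\section{Examples}

We give an application to a group that is not of type~I, an application to reducible representations, and a counterexample.

\begin{ex}[The Mautner Group]
Let $G=\C^2\rtimes\R$, where $t$ acts by $(z_1,z_2)\mapsto(e^{it}z_1,e^{i\alpha t}z_2)$ with $\alpha$ irrational. This group is not of type~I. Let $\pi$ be an irreducible representation that is not a character. Then $\pi$ is non-trivial on one of the two factors $\C$. This factor is irreducible under $\R$ and consists of commutators, so it meets $\Lie s$ trivially. Its image in $\Lie g/\Lie s$ is therefore a non-central Abelian ideal. By Theorem~\ref{MainLie}(i), the generators for $\pi$ are dense in the unit sphere. This covers in particular the representations attached to properly ergodic quasi-invariant measures for the irrational flow on a torus.
\end{ex}

\begin{ex}[Orthonormal Bases of Translates]\label{Regular}
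The space $L^2(\R^d)$ has no frame of translates of a single function \cite{CDH}. Frames of translates on other groups were studied by F\"uhr and Oussa \cite{FO}. Proposition~\ref{Criterion} yields the following statement.

\emph{If $G$ is a non-Abelian, connected, simply connected solvable Lie group, then $L^2(G)$ has an orthonormal basis consisting of left translates of a single function.}

Indeed, $\Lie g$ has property (a) or (b) of Lemma~\ref{Types}. We let $\Lie v$ be the Abelian ideal in case (a), and the span of $Y$ and $[X,Y]$ in case (b). Then \eqref{pair} holds with $\Lie s=0$ for a suitable $X$. Every non-trivial one-parameter subgroup of $G$ is closed and isomorphic to $\R$, and the matrix coefficients of the left regular representation vanish at infinity. Hence every non-zero element of $\Lie g$ is mixing, and Proposition~\ref{Criterion} applies.
\end{ex}

\begin{ex}[A Discrete Group]\label{Pauli}
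Let $\sigma_0=I$ and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. Choose a unit vector $\xi\in\C^2$ with $\ip{\sigma_a\xi}{\xi}=1/\sqrt3$ for $a=1,2,3$. Then
\begin{equation}\label{sic}
|\ip{\sigma_a\xi}{\sigma_b\xi}|^2=1/3\qquad(0\le a<b\le3).
\end{equation}
Let $\HS=\bigotimes_{k\ge1}(\C^2,\xi)$ be the infinite tensor product with reference vector $\xi\otimes\xi\otimes\cdots$. Let $G$ be the countable group generated by the Pauli matrices acting on the individual factors. All squares and commutators in $G$ are scalars, so $G$ is two-step nilpotent. It acts irreducibly, because products of pure states are pure.

\emph{No orbit of $G$ contains an orthonormal basis of $\HS$.}

Suppose that $\Gamma f$ is an orthonormal basis. After a left translation we may assume that $1\in\Gamma$. Let $P=P_k$ be the projection onto $\C\xi$ in the $k$-th factor, and put $\eta=f-Pf$ and $\varepsilon=\|\eta\|$. Then $\varepsilon\to0$ as $k\to\infty$. Let $x$ be the matrix $\sigma_a$ acting on the $k$-th factor. For $\gamma\in\Gamma$ we have
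\[
\ip{xf}{\gamma f}-\ip{xPf}{\gamma Pf}=\ip{xf}{\gamma\eta}+\ip{(\gamma P\gamma^{-1})x\eta}{\gamma f}.
\]
Since $\gamma^{-1}x$ is a unimodular multiple of $x\gamma$, we have $|\ip{xf}{\gamma\eta}|=|\ip{x\eta}{\gamma f}|$. The first term on the right therefore has norm $\varepsilon$ in $\ell^2(\Gamma)$. The projection $\gamma P\gamma^{-1}$ takes at most four values, so the second term has norm at most $2\varepsilon$. Consequently
\begin{equation}\label{parseval}
\sum_{\gamma\in\Gamma}|\ip{xPf}{\gamma Pf}|^2=1+O(\varepsilon).
\end{equation}

We split off the $k$-th factor and write $Pf=\xi\otimes f'$ and $\gamma=\sigma_{b(\gamma)}\otimes\gamma'$. Set
\[
w_b=\sum_{\gamma:\,b(\gamma)=b}|\ip{f'}{\gamma'f'}|^2.
\]
By \eqref{sic}, equation \eqref{parseval} becomes
\[
w_a+\tfrac13\sum_{b\ne a}w_b=1+O(\varepsilon)\qquad(a=0,1,2,3).
\]
The solution of this system is $w_a=1/2+O(\varepsilon)$. However, the term $\gamma=1$ alone gives $w_0\ge\|f'\|^4=(1-\varepsilon^2)^2$. For large $k$ this is a contradiction.
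\end{ex}

\end{document}
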